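\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\nc}{\newcommand}
\nc{\be}{\begin{equation}}
\nc{\ee}{\end{equation}}
\nc{\eE}{\mathrm{e}}
\nc{\iI}{\mathrm{i}}
\nc{\dtl}{\mathsf{dTL}}
\nc{\Ss}{\mathsf{S}}
\nc{\ev}{\mathsf{e}_0}
\nc{\es}{\mathsf{e}_1}
\nc{\br}{\mathsf{b}}
\nc{\cu}{{\cup}}
\nc{\ca}{{\cap}}
\nc{\Db}{\boldsymbol{D}}
\nc{\Jb}{\boldsymbol{J}}
\nc{\Ib}{\boldsymbol{I}}
\nc{\Pc}{\mathcal{P}}
\nc{\Jc}{\mathcal{J}}
\nc{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cl}{Cl}

\title{\bfseries Closure of the fusion hierarchy for the dilute $A_2^{(2)}$ loop models with arbitrary integrable boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

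\begin{document}
\maketitle

\begin{abstract}
Boileau, Morin-Duchesne and Saint-Aubin proved that the fusion hierarchy of the dilute $A_2^{(2)}$ loop model on a strip closes at roots of unity, for four diagonal boundary conditions. We prove the closure relation for any pair of solutions of the boundary Yang-Baxter equation with non-zero vacancy weights. (At $\lambda=\pm\frac\pi3$ mod $\pi$, the solutions are assumed to be limits from nearby values of $\lambda$.) This covers the continuous families in which loops are marked by the boundary or end on it, as well as the Izergin-Korepin chain with non-diagonal reflection matrices. The right-hand side of the relation is an explicit bulk factor times a central tangle that does not depend on the inhomogeneities. We compute this tangle in closed form for every pairing of the two continuous families. The same method closes the hierarchy of the dense loop model with two boundaries.

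\bigskip
\noindent Keywords: dilute loop models, boundary Yang-Baxter equation, fusion hierarchy, roots of unity.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Functional relations are one of the main routes to the spectrum of an integrable lattice model \cite{Baxter}. Fusion produces infinitely many of them, but each new relation brings a new transfer matrix with it. At roots of unity there is one further identity, the \emph{closure relation}. It turns the hierarchy into a single polynomial equation for the fundamental transfer matrix.

This article concerns the dilute $A_2^{(2)}$ loop model, whose weights are due to Izergin and Korepin \cite{IK} and Nienhuis \cite{Nienhuis}. Morin-Duchesne and Pearce \cite{MP} found its closure relation for periodic boundary conditions. Boileau, Morin-Duchesne and Saint-Aubin \cite[Theorem 6.1]{BMS} then treated the strip, with one of the two diagonal boundary operators S and C of Batchelor and Yung \cite{BY} on each wall. Their proof compares two Laurent polynomials in the spectral parameter. It uses the polynomiality of all the fused matrices, reduction relations specific to S and C, and the minimal polynomial of a central element of the dilute Temperley-Lieb algebra.

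The operators S and C have no free parameter, and more general solutions are known. Dubail, Jacobsen and Saleur \cite{DJS} found a family in which the loops touching a wall receive an arbitrary weight. De Gier, Lee and Rasmussen \cite{dGLR} found another in which loop segments end on the wall. The vertex model likewise has two types of non-diagonal reflection matrices \cite{Kim,LS}. For one of these types, Hao, Cao, Li, Yang, Shi and Wang \cite{Hao} derived product identities at the inhomogeneities and proposed a $T$-$Q$ relation; see also \cite{Lu}. For the open XXZ chain, truncation at roots of unity with non-diagonal boundaries goes back to Nepomechie \cite{Nep}. We know of no closure relation for the non-diagonal $A_2^{(2)}$ boundaries.

We prove the closure relation for all of these boundary conditions at once, using only the boundary Yang-Baxter equation and not the form of its solutions (Theorem~\ref{thm:main}). The idea is to fix the spectral parameter and vary an inhomogeneity instead. In that variable the left-hand side of the relation has a degree that does not depend on the boundaries, and all of its zeros can be located. The inhomogeneity can then be sent to infinity, where its column decouples. What remains is a computation on a strip of width zero. We carry it out for the families of \cite{DJS,dGLR} (Theorem~\ref{thm:explicit}), and the four cases of \cite{BMS} appear as special values of the parameters.

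Section~\ref{sec:algebra} describes the algebraic setting. Section~\ref{sec:operators} introduces the face and boundary operators and shows that every boundary operator reproduces itself under fusion. Section~\ref{sec:transfer} defines the transfer matrices and their limits at infinite inhomogeneities. The two theorems are stated and proved in Section~\ref{sec:closure}, and Section~\ref{sec:conclusion} discusses their scope. Appendix~\ref{app:dense} applies the method to the dense loop model with two boundaries, for which a closure relation was conjectured in \cite{FMP} and recorded as unproved in \cite{BMS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dilute Temperley-Lieb algebra with boundaries}\label{sec:algebra}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The crossing parameter is $\lambda$. We write $c_k=\cos k\lambda$, $s_k=\sin k\lambda$ and $u_k=u+k\lambda$. The loop fugacity is $\beta=-2c_4$, and we assume throughout that $s_2\neq0$.

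\subsection{Connectivities}

The space $\dtl(n,m)$ is spanned by the planar connectivities with $n$ upper and $m$ lower nodes, each node being either vacant or the end of a loop segment. In a product $AB$, the factor $B$ is drawn above $A$. A closed loop gives a factor $\beta$, and a segment that meets a vacancy gives zero. Juxtaposition is denoted by $\otimes$ and the up-down reflection by $*$. The dilute Temperley-Lieb algebra is $\dtl_N=\dtl(N,N)$, with unit $\Ib$.

Let $o\in\dtl(0,1)$ be a vacancy, $\es\in\dtl(1,1)$ a vertical segment and $\cu_1\in\dtl(0,2)$ an arc. We set
\begin{gather}
\ev=oo^*,\qquad 1=\ev+\es,\qquad \sigma=\ev-\es,\qquad \cu=o\otimes o+\cu_1,\qquad \ca=\cu^*,\\
Y=(2c_1\,o\otimes o+\cu_1)\,o^*+\es\otimes o+o\otimes\es\in\dtl(1,2).
\end{gather}
In a juxtaposition, $1$ stands for as many unit strands as needed. The tangle $Y$ is the black triangle of \cite{BMS}, and is invariant under rotations of its three nodes. Since $(1\otimes o^*)Y=2c_1\ev+\es$ is invertible and $(o\otimes o)^*\cu=1$, both $Y$ and $\cu$ have left inverses. Likewise $Y^*$ and $\ca$ have right inverses.

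\subsection{Boundary extensions}\label{sub:extensions}

A \emph{boundary extension} is a $\mathbb C$-linear category $\Ss$ with objects $0,1,2,\dots$, together with a linear functor from $\dtl$ that fixes the objects, and a collection of left and right \emph{tiles}. A right tile $K$ consists of an element of $\Ss(n,n)$ for each $n\geq1$, such that $K(A\otimes1)=(A\otimes1)K$ for every connectivity $A$. It is pictured as a box on the last strand, glued to the right wall. Left tiles are defined by the mirror condition.

A \emph{right tangle} is a linear combination of products of connectivities and right tiles. It can be drawn to the right of any number of unit strands, and an identity between right tangles is understood to hold for every such number. \emph{Left tangles} are defined similarly. We require that
\begin{itemize}
\item[(i)] left and right tiles commute when $n\geq2$;
\item[(ii)] a right tangle or a left tangle without nodes is a scalar.
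\end{itemize}
By (i), $A\otimes B$ is well defined for a left tangle $A$ and a right tangle $B$. The axioms are invariant under a half-turn, which exchanges the walls and reverses products. Every statement about the right wall therefore has a counterpart for the left wall. Besides $\dtl$ itself, we have the following examples in mind.

\paragraph{Blob wall.} There is a parameter $\alpha\in\mathbb C$ and one tile $G=\es G\es$, which marks a loop segment. It satisfies $G^2=\sin^2\!\alpha\;\es$, and a loop with one mark has weight $2s_4\cos\alpha$. The usual blob is the idempotent $\frac12(\es+G/\sin\alpha)$, so a blobbed loop has weight $-\sin(\alpha-4\lambda)/\sin\alpha$.

\paragraph{Open wall.} Loop segments may end on the wall. We write $r\in\Ss(0,1)$ for a segment that joins a node to the wall. The tiles are $ro^*$ and $or^*$. A segment with both ends on the same wall has weight $2c_1$; any other non-zero weight can be obtained by rescaling $r$.

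\medskip
Each wall may be of either kind. We assign no weight to curves that join the two walls, so the results hold in the full diagram algebras and hence in all of their modules.

\paragraph{Vertex representation.} Here $\Ss(n,m)$ consists of all linear maps $(\mathbb C^3)^{\otimes n}\to(\mathbb C^3)^{\otimes m}$. In a basis $|h\rangle$ with $h=1,0,-1$, we take
\be\label{eq:vertex}
o=|0\rangle,\qquad \cu=\sum_h\eta^h\,|h,-h\rangle,\qquad \eta=\iI\,\eE^{2\iI\lambda},
\ee
and $o^*$, $\ca$ are the transposes. Any $3\times3$ matrix is a tile. We also write $h$ for $\mathrm{diag}(1,0,-1)$, and $H$ for the sum of these matrices over the $N$ sites.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integrable face and boundary operators}\label{sec:operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definition of the operators}\label{sub:defs}

The face operator is
\begin{align}
R(u)={}&\rho_1\,\ev\otimes\ev+\rho_2\,(\ev\otimes\es+\es\otimes\ev)+\rho_4\,\big(\cu_1(o\otimes o)^*+(o\otimes o)\cu_1^*\big)\nonumber\\
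&+\rho_6\,(o\otimes\es\otimes o^*+o^*\otimes\es\otimes o)+\rho_8\,\es\otimes\es+\rho_9\,\cu_1\cu_1^*,
\end{align}
with the weights
\be
\begin{aligned}
\rho_1&=s_2s_3+\rho_6,&\rho_2&=s_2\sin(3\lambda-u),&\rho_4&=s_2\sin u,\\
\rho_6&=\sin u\sin(3\lambda-u),\quad&\rho_8&=\sin(2\lambda-u)\sin(3\lambda-u),\quad&\rho_9&=-\sin u\sin(\lambda-u).
\end{aligned}
\ee
In the vertex representation it is the Izergin-Korepin $\check R$-matrix, up to a gauge transformation.

A \emph{right boundary operator} is a Laurent polynomial $K(u)$ in $\eE^{\iI u}$, whose coefficients are right tangles in $\Ss(1,1)$, that satisfies the boundary Yang-Baxter equation
\be\label{eq:BYBE}
R(u-v)\,\Phi(u,v)=\Phi(v,u)\,R(u-v),\qquad \Phi(u,v)=K(u)R(u+v)K(v),
\ee
and whose \emph{vacancy weight} $\kappa(u)=o^*K(u)o$ is not identically zero. The last condition holds whenever $K(0)$ is a non-zero multiple of $1$. Multiplying $K(u)$ by a scalar function, for instance $\kappa(u+\pi)$, we always arrange that $\kappa$ is $\pi$-periodic. Left boundary operators are defined by the same equation, and for them we write $\Psi$ in place of $\Phi$.

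When $s_3=0$, the face operator degenerates, since $R(0)=0$. In this case only, we adopt the following \emph{continuity convention}: the boundary extension and the boundary operators are defined for all nearby $\lambda$, with structure constants and coefficients continuous in $\lambda$. The identities of Sections~\ref{sec:operators} and~\ref{sec:transfer} are proved for $s_3\neq0$, and extend to $s_3=0$ by continuity.

Two families are defined for all $\lambda$. We use the variables
\be
X=2u-3\lambda,\qquad x=\cos X,\qquad [k]=\sin(X+k\lambda).
\ee
For a blob wall, the solution of \cite{DJS}, in the form given in \cite[Section 4]{dGLR}, is
\be\label{eq:KB}
K^{\rm B}_\alpha(u)=\big(\cos(2u-\lambda)-\cos\alpha\big)\,\ev+\big(c_1-\cos\alpha\cos2u\big)\,\es+\sin2u\;G.
\ee
For $\alpha=4\lambda$ and $\alpha=4\lambda+\pi$ one may set $G=-\sin\alpha\;\es$. This gives the operator S times $2\sin(\frac{5\lambda}2-u)$ and the operator C times $2\cos(\frac{5\lambda}2-u)$, respectively. For an open wall, the one-parameter solution of \cite[Appendix A.1]{dGLR} reads, after a change of parameter and normalisation,
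\be\label{eq:KO}
K^{\rm O}_\alpha(u)=(1-\cos\alpha)K^{\rm B}_{4\lambda}(u)+(x-c_2)K^{\rm B}_{2\lambda}(u)+4s_1\sin\tfrac\alpha2\,\sin2u\,\sin(\tfrac{5\lambda}2-u)\,(ro^*+or^*).
\ee
Here $G=-s_4\es$ in the first term and $G=2s_1rr^*-s_2\es$ in the second.

\subsection{Properties of the face operator}

Let $R_i$ act on the strands $i,i+1$, and $\sigma_i$ on the strand $i$. Put $\varrho(u)=\rho_8(u)\rho_8(-u)$ and $\tau(u)=-\sin u_{-3}\sin u_2$. The following local relations are listed in \cite[Section 3.2]{BMS}, and their left-right mirror images also hold:
\begin{subequations}\label{eq:local}
\begin{gather}
R(0)=s_2s_3\,1,\qquad R(2\lambda)=s_1s_2\,YY^*,\qquad R(3\lambda)=s_2s_3\,\cu\ca,\label{eq:special}\\
R(u)R(-u)=\varrho(u)\,1,\qquad R(u+\pi)=\sigma_1R(u)\sigma_2,\label{eq:inv}\\
R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u),\label{eq:YBE}\\
R_2(u)(\cu\otimes1)=R_1(3\lambda-u)(1\otimes\cu),\label{eq:cross}\\
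R_1(u)R_2(u_2)(Y\otimes1)=\tau(u)(1\otimes Y)R(u_1),\qquad
R_1(u)R_2(u_3)(\cu\otimes1)=\varrho(u)(1\otimes\cu).\label{eq:push}
\end{gather}
\end{subequations}
The crossing symmetry \eqref{eq:cross} says that a quarter-turn changes $R(u)$ into $R(3\lambda-u)$. Applied to the inversion relation and to $R(2\lambda)$, it gives
\begin{gather}
(1\otimes\ca\otimes1)\big(R(6\lambda-u)\otimes R(u)\big)(1\otimes\cu\otimes1)=\varrho(u-3\lambda)\,\cu\ca,\label{eq:crossinv}\\
R_2(\lambda)(\cu\otimes1)=s_1s_2\,(Y\otimes1)Y.\label{eq:YY}
\end{gather}

Let $U(u)$ be a right tangle in $\Ss(n,n)$. We define its \emph{dressing} $U^\xi$ by a column with inhomogeneity $\xi$, and extend the notation $\Phi$, by
\be
U^\xi(u)=R_1(u-\xi)\big(1\otimes U(u)\big)R_1(u+\xi),\qquad
\Phi_U(u,v)=\big(1\otimes U(u)\big)R_1(u+v)\big(1\otimes U(v)\big).
\ee
One application of \eqref{eq:YBE} to the three middle face operators gives
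\be\label{eq:dress}
\Phi_{U^\xi}(u,v)=R_2(u-\xi)R_1(v-\xi)\,\big(1\otimes\Phi_U(u,v)\big)\,R_1(u+\xi)R_2(v+\xi).
\ee
We call the first two face operators on the right-hand side the \emph{lower pair} of the column, and the last two its \emph{upper pair}.

\subsection{Properties of the boundary operators}

The fusion of two boundary operators is again a boundary operator \cite{MN}. For particular solutions, direct computation shows that it is proportional to the original one \cite{BMS,Hao}. We show that this always happens.

\begin{Lemma}\label{lem:rigid}
Let $K(u)$ be a right boundary operator, and let $K'(u)\in\Ss(1,1)$ be a Laurent polynomial in $\eE^{\iI u}$ with right tangles as coefficients. Suppose that
\be\label{eq:mixed}
R(u-v)K'(u)R(u+v)K(v)=K(v)R(u+v)K'(u)R(u-v).
\ee
Then $\kappa K'=\kappa'K$, where $\kappa'=o^*K'o$.
\end{Lemma}
\begin{proof}
Setting $v=u$ gives $K'R(2u)K=KR(2u)K'$. The two left nodes of $R(2u)$ are free, so we may attach $R(6\lambda-2u)$ to them. By \eqref{eq:crossinv}, this yields $K'\cu\ca K=K\cu\ca K'$. We multiply on the right by $o\otimes o$ and use $\ca K(o\otimes o)=\kappa$ to get $\kappa K'\cu=\kappa'K\cu$. Straightening the arc ends the proof.
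\end{proof}

\begin{Lemma}\label{lem:reflect}
For every right boundary operator, $K(u+\pi)=\sigma K(u)\sigma$, and there is a $\pi$-periodic rational function $\phi$ of $\eE^{\iI u}$ such that
\be\label{eq:reflect}
\Phi(u_{-1},u_1)\,Y=\phi(u)\,YK(u),\qquad \Phi(u,u_3)\,\cu=\Delta(u)\,\cu,
\ee
where
\be\label{eq:Delta}
\Delta(u)=-\frac{\phi(u_1)\phi(u_2)}{\sin(2u+4\lambda)\sin(2u-\lambda)}.
\ee
\end{Lemma}
\begin{proof}
By \eqref{eq:BYBE} and \eqref{eq:special}, we have $\Phi(u_{-1},u_1)YY^*=YY^*\Phi(u_1,u_{-1})$. Since $Y^*$ has a right inverse, $\Phi(u_{-1},u_1)Y=YK'(u)$ for some right tangle $K'(u)$. In the same way, $\Phi(u,u_3)\cu=\Delta(u)\cu$ for a right tangle $\Delta(u)$ without nodes, which is a scalar.

Equation \eqref{eq:BYBE} can be read as $K^v(u)K(v)=K(v)K^{-v}(u)$. Hence $\Phi_{K^v}(u_{-1},u_1)K(v)=K(v)\Phi_{K^{-v}}(u_{-1},u_1)$. We multiply this on the right by $Y\otimes1$. By \eqref{eq:dress} and \eqref{eq:push},
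\[
\Phi_{K^{\pm v}}(u_{-1},u_1)(Y\otimes1)=\tau(u_{-1}-v)\tau(u_{-1}+v)\,(Y\otimes1)\,R(u\mp v)K'(u)R(u\pm v).
\]
Cancelling the scalar factor and $Y\otimes1$ leaves \eqref{eq:mixed}. Thus $K'=\phi K$ with $\phi=\kappa'/\kappa$.

To compute $\Delta$, consider the tangle
\[
\Theta(u,v,w)=\big(1\otimes\Phi(u,v)\big)R_1(u+w)R_2(v+w)K(w)=K(u)R_2(u+v)R_1(u+w)\big(1\otimes\Phi(v,w)\big).
\]
Its second form, with \eqref{eq:BYBE} and \eqref{eq:YBE}, shows that $\Theta(u,u_2,u_3)R_2(\lambda)=R_1(\lambda)\Theta(u,u_3,u_2)$. We multiply on the right by $\cu\otimes1$ and evaluate both sides using the first form, \eqref{eq:push} and \eqref{eq:YY}. Both are multiples of $s_1s_2(1\otimes Y)YK(u_2)$, and comparing them gives
\[
\tau(2u+3\lambda)\,\phi(u_1)\phi(u_2)=\varrho(2u+2\lambda)\,\Delta(u).
\]
This is \eqref{eq:Delta}.

Finally, replace $u$ by $u+\pi$ in \eqref{eq:BYBE}. By \eqref{eq:inv}, the tangle $\sigma K(u+\pi)\sigma$ satisfies \eqref{eq:mixed}. Its vacancy weight is $\kappa(u)$, so it equals $K(u)$. It follows that $\Phi(u+\pi,v+\pi)=\sigma_1\sigma_2\Phi(u,v)\sigma_1\sigma_2$. As $\sigma_1\sigma_2Y=Y\sigma$, the function $\phi$ is $\pi$-periodic.
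\end{proof}

After a half-turn, the relations \eqref{eq:reflect} for a left boundary operator read
\be\label{eq:reflectL}
Y^*\Psi(u_1,u_{-1})=\phi(u)K(u)Y^*,\qquad \ca\,\Psi(u_3,u)=\Delta(u)\,\ca.
\ee

For the two families, let $\bar\kappa(u)$ be the weight of the segment that carries no blob and does not end on the wall. With
\be\label{eq:kalpha}
k_\alpha(u)=c_1-\cos(2u-\alpha)=2\sin\big(u-\tfrac{\alpha-\lambda}2\big)\sin\big(u-\tfrac{\alpha+\lambda}2\big),
\ee
this weight is $k_\alpha(u)$ for \eqref{eq:KB} and $k_{4\lambda}(u)(\cos(2u-\lambda)-\cos\alpha)$ for \eqref{eq:KO}. The coefficient of $o\otimes\es$ in \eqref{eq:reflect} gives $\phi(u)\bar\kappa(u)=\bar\kappa(u_{-1})\big(\rho_6(2u)\kappa(u_1)+\rho_2(2u)\bar\kappa(u_1)\big)$, which simplifies to
\be\label{eq:phis}
\phi^{\rm B}(u)=-[0][5]\,(x-\cos\alpha),\qquad \phi^{\rm O}(u)=-[0][5]\,(x-\cos\alpha)(x-c_4).
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
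\section{Commuting transfer matrices}\label{sec:transfer}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Fundamental transfer tangle}\label{sub:fundamental}

Fix boundary operators $K^L$, $K^R$ and inhomogeneities $\xi_1,\dots,\xi_N$. Let $U(u)$ be obtained by dressing $K^R(u)$ successively with $\xi_N,\dots,\xi_1$. For a left tangle $A\in\Ss(n,m)$ and a right tangle $B\in\Ss(n+N,m+N)$, let $\Cl(A,B)\in\Ss(N,N)$ be the result of joining the nodes of $A$ to the nearest nodes of $B$ in $A\otimes B$, by nested unit arcs above and below. A connectivity can slide along these arcs from one argument to the other. It then undergoes a half-turn, which fixes $R(u)$ and exchanges $Y\leftrightarrow Y^*$ and $\cu\leftrightarrow\ca$. The fundamental transfer tangle is
\be
\Db(u)=\Cl\big(K^L(3\lambda-u),U(u)\big).
\ee
This is the double-row tangle $\tilde{\Db}(u)$ of \cite{BMS}, with general boundary operators. It is $\pi$-periodic by Lemma~\ref{lem:reflect} and \eqref{eq:inv}. Moreover, \eqref{eq:crossinv} gives
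\be\label{eq:product}
\varrho(u+v-3\lambda)\,\Db(u)\Db(v)=\Cl\big(\Psi(3\lambda-u,3\lambda-v),\Phi_U(u,v)\big).
\ee
Commutativity follows by Sklyanin's argument \cite{Sklyanin}. By \eqref{eq:dress} and \eqref{eq:YBE}, $\Phi_U$ satisfies \eqref{eq:BYBE}. We insert $R(v-u)R(u-v)$ on the upper arcs of \eqref{eq:product}, move one factor through $\Phi_U$ and the other through $\Psi$, and remove them on the lower arcs. This exchanges $u$ and $v$, so $[\Db(u),\Db(v)]=0$.

\subsection{Fusion identities at the inhomogeneities}

We define the scalar functions
\be\label{eq:F}
\begin{gathered}
f(u)=\prod_{j=1}^N\sin(u-\xi_j)\sin(u+\xi_j),\qquad
\varphi(u)=\frac{\phi^L(2\lambda-u)\,\phi^R(u+\lambda)}{\varrho(2u-\lambda)},\\
F(u)=\varphi(u)f(u_{-3})f(u_2),
\end{gathered}
\ee
and abbreviate $\Db_k=\Db(u_k)$, $F_k=F(u_k)$, and so on. The function $\varphi$ depends neither on $N$ nor on the $\xi_j$. The next identities were obtained for special boundary operators in \cite{Hao,BMS}, and the proof follows the same fusion procedure.

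\begin{Proposition}\label{prop:fusion}
Let $u$ be generic, and suppose that the inhomogeneities are such that $f_0=0$. Then
\be\label{eq:fusion}
\Db_0\Db_2=F_0\Db_1,\qquad \Db_1\Db_3=F_1\Db_2,\qquad \Db_0\Db_3=F_0F_1\Ib,\qquad F_{-2}=F_3=0.
\ee
\end{Proposition}
\begin{proof}
The last assertion is clear from \eqref{eq:F}. For all values of the $\xi_j$, the relations \eqref{eq:dress}, \eqref{eq:push} and \eqref{eq:reflect} give, by induction on $N$,
\begin{subequations}
\begin{align}
\Phi_U(u,u_2)(Y\otimes1)&=\phi^R(u_1)f_{-3}f_2\,(Y\otimes1)\,U(u_1),\label{eq:UY}\\
\Phi_U(u,u_3)(\cu\otimes1)&=\Delta^R(u)f_{-3}f_{-2}f_2f_3\,(\cu\otimes1).\label{eq:Ucup}
\end{align}
\end{subequations}

By periodicity, the first two identities amount to $\Db_0\Db_2=F_0\Db_1$ when $u-\xi_j$ or $u+\xi_j$ lies in $\{0,\lambda\}$. By \eqref{eq:special} and \eqref{eq:YY}, the product $R_2(v)R_1(v+2\lambda)$ has the left factor $Y\otimes1$ for $v\in\{0,\lambda\}$, and its mirror image has the left factor $1\otimes Y$. So a triangle $Y$ comes out of the lower or the upper pair of column $j$ in $\Phi_U(u,u_2)$. From the upper pair, it passes through the columns $j+1,\dots,N$ and the wall by \eqref{eq:UY}. In both cases it then passes through the remaining lower pairs by \eqref{eq:push}. Hence $\Phi_U(u,u_2)=(Y\otimes1)B$ for some right tangle $B$, and \eqref{eq:UY} shows that $B(Y\otimes1)=\phi^R(u_1)f_{-3}f_2\,U(u_1)$. By \eqref{eq:product} and \eqref{eq:reflectL},
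\[
\varrho(2u-\lambda)\,\Db_0\Db_2=\Cl\big(Y^*\Psi(3\lambda-u,\lambda-u),B\big)=\phi^L(2\lambda-u)\Cl\big(K^L(2\lambda-u),B(Y\otimes1)\big),
\]
which is the claim.

For the third identity we take $u=\pm\xi_j$. The product $R_2(0)R_1(3\lambda)$ has the left factor $\cu\otimes1$, so the same argument applies with $\cu$ in place of $Y$ and \eqref{eq:Ucup} in place of \eqref{eq:UY}. It yields
\[
\varrho(2u)\,\Db_0\Db_3=\Delta^L(-u)\Delta^R(u)\,f_{-3}f_{-2}f_2f_3\,\Ib.
\]
The right-hand side equals $\varrho(2u)F_0F_1\Ib$, because of \eqref{eq:Delta} and the identity
\[
\varrho(2u-\lambda)\varrho(2u+\lambda)=\varrho(2u)\prod_{\pm}\sin(2u\pm\lambda)\sin(2u\pm4\lambda).\qedhere
\]
\end{proof}

\subsection{Determinantal form of the fused tangles}\label{sub:det}

As in \cite[Section 4.4]{BMS}, the fused tangles are defined by $\det(0,n)_0=\det(n,0)_1$ and
\begin{subequations}\label{eq:hierarchy}
\begin{align}
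\det(m,0)_0={}&\Db_{2m-2}\det(m-1,0)_0-F_{2m-4}\Db_{2m-3}\det(m-2,0)_0\nonumber\\
&+F_{2m-6}F_{2m-5}F_{2m-4}\det(m-3,0)_0,\label{eq:detm0}\\
\det(m,n)_0={}&\det(m,0)_0\det(0,n)_{2m}\nonumber\\&-F_{2m-2}F_{2m-1}\det(m-1,0)_0\det(0,n-1)_{2m+2}.\label{eq:detmn}
\end{align}
\end{subequations}
Here $\det(0,0)=\Ib$, and a negative fusion index gives zero. A change of normalisation $\Db_0\mapsto\mu_0\Db_0$, $F_0\mapsto\mu_0\mu_2F_0/\mu_1$ multiplies each fused tangle by a scalar. For S and C, such a change turns our determinants into those of \cite{BMS}.

We shall read these determinants as sums over tilings. Consider the chain of sites $k,k+2,\dots,l$, with bonds between neighbours. We cover it with blocks of one, two or three consecutive sites, with the weights
\be\label{eq:blocks}
\{i\}:\ \Db_i,\qquad \{i,i+2\}:\ -F_i\Db_{i+1},\qquad \{i,i+2,i+4\}:\ F_iF_{i+1}F_{i+2}.
\ee
Let $T[k,l]$ be the sum over all such tilings, with $T[k,k-2]=\Ib$. Removing the last block gives \eqref{eq:detm0}, so $\det(m,0)_k=T[k,k+2m-2]$. Note that \emph{each bond $(i,i+2)$ inside a block contributes a factor $F_i$}.

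\subsection{Infinite inhomogeneities}\label{sub:limit}

The braid operators are $\br^{\pm1}=\lim_{u\to\pm\iI\infty}R(u)/\rho_6(u)$. They move vacancies through with weight one, and act on two loop segments as
\be\label{eq:braid}
\omega^{\pm1}\,\es\otimes\es+\omega^{\mp1}\,\cu_1\cu_1^*,\qquad \omega=-\eE^{2\iI\lambda}.
\ee
They are inverse to each other and are exchanged by a quarter-turn, and every connectivity slides through a row of them \cite[Section 4.6]{BMS}. Since $\prod_j\rho_6(u-\xi_j)\rho_6(u+\xi_j)=f_0f_{-3}$, the limits
\be\label{eq:Dpm}
\Db^\pm(u)=\lim_{\xi_1,\dots,\xi_N\to\pm\iI\infty}\frac{\Db(u)}{f_0f_{-3}}
\ee
exist. They have $\br^{\pm1}$ in the upper row and $\br^{\mp1}$ in the lower row. In contrast with the usual braid limit $u\to\iI\infty$, both horizontal lines therefore pass on the \emph{same} side of the vertical strands. Thus $\Db^\pm(u)$ is the diagram of width zero, drawn behind or in front of $N$ unit strands. In particular, it commutes with $\dtl_N$.

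We now compute $\Db^+(u)$ for the families \eqref{eq:KB} and \eqref{eq:KO}. A curve that meets at most one wall can be pulled away from the vertical strands, so it has the same weight as for $N=0$. Consider first two operators \eqref{eq:KB}, written as $\kappa\,\ev+A\,\es+B\,G$, with $\cos\alpha$ equal to $p$ on the left and $p'$ on the right. Let $\Gamma\in\Ss(N,N)$ be the horizontal loop that carries $G$ on both walls. Evaluating the left weights at $3\lambda-u$, we find that
\[
\Db^+=\kappa^L\kappa^R+\beta A^LA^R+2s_4\big(pB^LA^R+p'A^LB^R\big)+B^LB^R\,\Gamma .
\]
With $Z=\Gamma-2c_4pp'$, this simplifies to
\be\label{eq:g}
g(p,p',Z)=(p+p')\,x-c_1c_3-(2c_2-1)\,pp'+(x^2-c_3^2)(1+Z).
\ee
If the right mark is $G=-s_4\es$, then $p'=c_4$ and $Z=-2p$.

In general, let $\nu\in\{0,1,2\}$ be the number of open walls, and put $p_{L,R}=\cos\alpha_{L,R}$. For $\nu=1$ we take the right wall to be open; the other choice only exchanges the labels $L$ and $R$. In the definition of $Z$, an open wall contributes the mark $G=2s_1rr^*-s_2\es$ and the value $c_2$ for $p$ or $p'$. For $\nu=2$, let $W$ be $2s_1$ times the horizontal segment that runs from wall to wall. Expanding $\Gamma$ then gives $Z=W^2-2$. The last term of \eqref{eq:KO} contributes only when it is present on both walls. Hence $\Db^+=d^{(\nu)}$, where
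\begin{subequations}\label{eq:d}
\begin{align}
d^{(0)}={}&g(p_L,p_R,Z),\\
d^{(1)}={}&(1-p_R)\,g(p_L,c_4,-2p_L)+(x-c_2)\,g(p_L,c_2,Z),\\
d^{(2)}={}&(1-p_L)(1-p_R)\,g(c_4,c_4,-2c_4)+(2-p_L-p_R)(x-c_2)\,g(c_2,c_4,-2c_2)\nonumber\\
&+(x-c_2)^2g(c_2,c_2,Z)+8s_1\sin\tfrac{\alpha_L}2\sin\tfrac{\alpha_R}2\,(x-c_2)(x^2-c_3^2)\,W.
\end{align}
\end{subequations}
We introduce a formal angle $\theta$ by
\be
Z=-2\cos\theta,\qquad W=2\sin\tfrac\theta2,
\ee
and regard $d^{(\nu)}$ as a function $d^{(\nu)}(X,\lambda,\alpha_L,\alpha_R,\theta)$ of five angles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closure at roots of unity}\label{sec:closure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on
\be
\lambda=\lambda_{a,b}=\frac{\pi(b-a)}{2b},\qquad \gcd(a,b)=1,\qquad b\geq2.
\ee
Then $s_2\ne0$, and $s_3$ vanishes only for $b=3$ with $a$ odd. The continuity convention is needed in that case alone.

\subsection{Results and skeleton of the proof}

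The left-hand side of the closure relation is
\be\label{eq:P}
\Pc[\Db,F]=\det(b,0)_0-F_{-2}\det(b-2,1)_2+F_{-2}F_{-1}F_0\det(b-3,0)_4 .
\ee
It is a universal polynomial in the $\Db_k$ and $F_k$, and we use the same notation for other commuting $\pi$-periodic arguments. In the vertex representation we also define the scalar functions
\be\label{eq:twisted}
d(u;t)=\ca\,\big(K^L(3\lambda-u)\otimes t^{-h}K^R(u)t^{h}\big)\,\cu,\qquad \Jc(u;t)=\Pc[d(\,\cdot\,;t),\varphi].
\ee
They involve only the two $3\times3$ reflection matrices, and do not depend on $N$.

\begin{Theorem}\label{thm:main}
Let $K^L$ and $K^R$ be any boundary operators in any boundary extension. For all $N\geq1$ and all inhomogeneities,
\be\label{eq:closure}
\det(b,0)_0-F_{-2}\det(b-2,1)_2+F_{-2}F_{-1}F_0\det(b-3,0)_4=\Big(\prod_{k=0}^{2b-1}f_k\Big)\,\Jb(u),
\ee
where the tangle $\Jb(u)$ has the following properties.
\begin{itemize}
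\item[(i)] It is independent of the inhomogeneities, and $\Jb=\Pc[\Db^+,\varphi]=\Pc[\Db^-,\varphi]$.
\item[(ii)] It commutes with $\dtl_N$, and with $K^L(v)$ and $K^R(v)$ for all $v$.
\item[(iii)] In the vertex representation, $\Jc(u;t)$ has the form $\sum_{n=-2}^2\Jc^{(n)}(u)\,t^{nb}$, and
\[
\Jb(u)=\Jc(u;\omega^H)=\sum_{n=-2}^2(-1)^{naH}\Jc^{(n)}(u).
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:explicit}
Let each wall carry one of the operators \eqref{eq:KB} and \eqref{eq:KO}, with arbitrary parameters $\alpha_L,\alpha_R$, and let $\nu$ be the number of open walls. For $b$ odd,
\be\label{eq:odd}
\Jb(u)=2^{(\nu+2)(1-b)}\;d^{(\nu)}(bX,b\lambda,b\alpha_L,b\alpha_R,b\theta).
\ee
For $b$ even, with $C=\cos bX$, $C_{L,R}=\cos b\alpha_{L,R}$ and $\gamma=\cos\frac{b\alpha_L}2\cos\frac{b\alpha_R}2$,
\begin{align}
\Jb(u)=2^{(\nu+2)(1-b)}(1+C)^\nu\Big[&(-1)^\nu C^2(1+2\cos b\theta)+C(C_L+C_R)\nonumber\\
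&+\big(3+(4-2\nu)C\big)C_LC_R+\delta_{\nu,0}\,\frac{16\,C^2\gamma\,(\gamma+\cos\frac{b\theta}2)}{1-C}\Big].\label{eq:even}
\end{align}
The functions of $\theta$ in these formulas stand for the corresponding Chebyshev polynomials in the tangle $Z$, or in $W$ if $\nu=2$.
\end{Theorem}

Suppose that the curves joining the two walls are given a numerical weight. Then $Z$ and $W$ act as numbers on the empty link state. By (ii), $\Jb(u)$ acts on the module generated by this state as the scalar obtained by inserting these numbers.

The four models of \cite{BMS} correspond to $\nu=0$, $\alpha_{L,R}\in\{4\lambda,4\lambda+\pi\}$ and $\theta=4\lambda-\alpha_L-\alpha_R$. For example, for SC with $b$ even, \eqref{eq:even} gives $\Jb=3\cdot4^{1-b}(1+C)^2\Ib$. The normalisation of \cite{BMS} is reached with $\mu=-[5][-5]/([2][-2])$, which multiplies \eqref{eq:P} by $C^2/(1+C)^2$. The result is $3\cdot4^{1-b}C^2=3\prod_{k=0}^{2b-1}\sin2u_k$, in agreement with \cite[Section 6.1]{BMS}.

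The proof has three steps. Section~\ref{sub:zeros} shows that $\prod_kf_k$ accounts for the whole dependence of \eqref{eq:P} on the inhomogeneities. Section~\ref{sub:infinity} sends them to infinity and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sub:explicit} uses part (iii) to reduce Theorem~\ref{thm:explicit} to one value of $\theta$, where the sum over tilings collapses to three terms.

\subsection{Zeros in the inhomogeneities}\label{sub:zeros}

Since $2b\lambda\in\pi\mathbb Z$, the labels of $\Db_k$, $F_k$ and $f_k$ are defined modulo $2b$. By \eqref{eq:detmn}, the tangle $\Pc=\Pc[\Db,F]$ equals
\be
T[0,2b-2]-F_{-2}\Db_{-1}T[2,2b-4]+F_{-4}F_{-3}F_{-2}\,T[2,2b-6]+F_{-2}F_{-1}F_0\,T[4,2b-4],
\ee
where the last two terms are absent for $b=2$. This is the sum over the tilings of the \emph{cycle} with sites $0,2,\dots,2b-2$, sorted by the block that contains the bond $(-2,0)$, if there is one. Therefore $\Pc(u+2\lambda)=\Pc(u)$, and $\Pc$ is homogeneous of degree $b$ in the $\Db_k$ and $F_k$.

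\begin{Lemma}\label{lem:chain}
If $f_0=0$, then $T[0,l]=0$ for all even $l\geq2$, and $T[k,3]=0$ for all odd $k\leq1$.
\end{Lemma}
\begin{proof}
We remove the last block and use \eqref{eq:fusion}:
\begin{align*}
T[0,2]&=\Db_0\Db_2-F_0\Db_1=0,\\
T[0,4]&=\Db_4T[0,2]-F_2(\Db_0\Db_3-F_0F_1)=0,\\
T[0,6]&=\Db_6T[0,4]-F_4\Db_5T[0,2]+F_2F_3F_4\Db_0=0.
\end{align*}
The recurrence has order three, so all later terms vanish. Removing the first block instead, we find $T[1,3]=\Db_1\Db_3-F_1\Db_2=0$, then $T[-1,3]=-F_{-1}(\Db_0\Db_3-F_0F_1)=0$, then $T[-3,3]=F_{-3}F_{-2}F_{-1}\Db_3=0$. The remaining terms vanish as before.
\end{proof}

\begin{Proposition}\label{prop:indep}
The ratio $\Pc/\prod_{k=0}^{2b-1}f_k$ does not depend on the inhomogeneities.
\end{Proposition}
\begin{proof}
Fix generic values of $u$ and of all the inhomogeneities except $\xi_j$, and put $w=\eE^{\iI\xi_j}$. Each $\Db_k$ and $F_k$ is a Laurent polynomial in $w$ with exponents in $[-4,4]$, whatever the boundary operators are. So the exponents of $\Pc$ lie in $[-4b,4b]$. The extreme exponents of $\prod_kf_k$ are exactly $\pm4b$. It thus suffices to show that this product divides $\Pc$. The zeros of $f_k$ are $w=\pm\eE^{\iI u_k},\pm\eE^{-\iI u_k}$. They are simple, and $f_k$ and $f_l$ have a common zero only if $(k-l)\lambda\in\pi\mathbb Z$.

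\paragraph{The case $b-a$ odd.} All the zeros of $\prod_kf_k$ are simple. By the $2\lambda$-periodicity of $\Pc$, it is enough to show that $f_0=0$ implies $\Pc(u)=\Pc(u+\lambda)=0$. As $F_{-2}=0$, the cycle of even sites is cut at the bond $(-2,0)$, and $\Pc(u)=T[0,2b-2]$. As $F_3=0$, the cycle of odd sites is cut at the bond $(3,5)$, and $\Pc(u+\lambda)=T[5-2b,3]$. Both vanish by Lemma~\ref{lem:chain}.

\paragraph{The case $a$ and $b$ odd, with $b\geq5$.} The labels are now defined modulo $b$, and all the zeros are double. By periodicity, it is enough to show that $\Pc=O(\varepsilon^2)$, where $\varepsilon=w-w_0$ and $w_0$ is a zero of $f_0$. Put $n=b+3$, an even label congruent to $3$. By Lemma~\ref{lem:chain}, each of
\[
F_{-2},\qquad F_n=F_3,\qquad T[0,l]\quad(l\geq2),\qquad T[k,n]\quad(k\leq n-2)
\]
is $O(\varepsilon)$. Sorting the tilings of the chain $0,2,\dots,n$ by the bond $(4,6)$ gives
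\be\label{eq:split}
T[0,n]=T[0,4]\,T[6,n]-F_4\,T[0,2]\,\big(\Db_5T[8,n]-F_5F_6T[10,n]\big)+\Db_0F_2F_3F_4\,T[8,n].
\ee
The first term is $O(\varepsilon^2)$. The parenthesis is $O(\varepsilon)$: this is clear for $b\geq9$, for $b=7$ it follows from $F_5=F_{-2}$, and for $b=5$ the parenthesis equals $\Db_0\Db_3-F_0F_1$. In the last term, $F_3$ and $T[8,n]$ are both $O(\varepsilon)$ for $b\geq7$, while $F_3=\varphi_3f_0^2$ for $b=5$. Hence $T[0,n]=O(\varepsilon^2)$.

For $b=5$, the difference $\Pc-T[0,n]$ has the factor $F_{-2}=F_3=O(\varepsilon^2)$, and we are done. For $b\geq7$, the bonds $(-2,0)$ and $(n,n+2)$ of the cycle are distinct. The tilings that use neither bond sum to a multiple of $T[0,n]$. Those that use both have the factor $F_{-2}F_n$. Those that use only the first sum to multiples of $F_{-2}T[2,n]$ and $F_{-2}T[4,n]$. Those that use only the second sum to multiples of $F_nT[0,n-2]$ and $F_nT[0,n-4]$. All these contributions are $O(\varepsilon^2)$.

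\paragraph{The case $b=3$ with $a$ odd.} The labels are defined modulo $3$, and it is enough to show that $f_2^2$ divides each term of \eqref{eq:P}. Every weight of $R(u)$ has the factor $\sin u$, so $f_k$ divides $\Db_k$. Also, $f_2$ divides $F_2=F_{-1}$ and $F_3=F_0$. Thus $f_2^2$ divides $\det(1,1)_2=\Db_2\Db_5-F_2F_3$ and $F_{-2}F_{-1}F_0$.

For the remaining term, take $\lambda$ generic and close to $\lambda_{a,3}$. If $f_2=0$, then $F_0=0$ and $\det(3,0)_0=\Db_0(\Db_2\Db_4-F_2\Db_3)=0$. If $f_{-1}=0$, then $F_2=0$ and $\det(3,0)_0=(\Db_0\Db_2-F_0\Db_1)\Db_4=0$. So $f_{-1}f_2$ divides $\det(3,0)_0$. The extreme coefficients of $f_{-1}f_2$ remain non-zero as $\lambda\to\lambda_{a,3}$. The divisibility therefore persists in the limit, where $f_{-1}f_2=f_2^2$.
\end{proof}

\subsection{Evaluation at infinity}\label{sub:infinity}

We now prove Theorem~\ref{thm:main}. Proposition~\ref{prop:indep} gives \eqref{eq:closure} for generic inhomogeneities, and hence for all of them.

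\paragraph{Proof of (i).} As all $\xi_j\to\pm\iI\infty$, the ratios $f_k/f_0$ tend to $1$. So $\Db_k/f_0^2\to\Db^\pm_k$ and $F_k/f_0^2\to\varphi_k$. Since $\Pc$ is homogeneous of degree $b$, we obtain $\Jb=\Pc[\Db^\pm,\varphi]$.

\paragraph{Proof of (ii).} By (i), $\Jb$ commutes with $\dtl_N$. Equation \eqref{eq:BYBE} implies $\Db(u)|_{\xi_N=v}\,K^R(v)=K^R(v)\,\Db(u)|_{\xi_N=-v}$ for all $u$. Since $f$ is even in $\xi_N$, the same relation holds for $\Pc$ and then for $\Jb$. But $\Jb$ does not depend on $\xi_N$, so it commutes with $K^R(v)$. By crossing symmetry, a half-turn changes $\Db(u)$ into the transfer tangle at $3\lambda-u$ with the walls exchanged and the columns reversed. The same argument thus applies to $K^L(v)$.

\paragraph{Proof of (iii).} From \eqref{eq:vertex}, \eqref{eq:braid} and $\eta^2=-\omega^2$, we find
\be\label{eq:triangular}
\br^{\pm1}|h,h'\rangle=\omega^{\pm hh'}|h',h\rangle+\delta_{h,\mp1}\delta_{h',\pm1}\,(\omega^{\pm1}-\omega^{\mp3})\,|h,h'\rangle .
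\ee
In both rows of $\Db^+$, the second term changes the state of a vertical strand from $1$ to $-1$. In both rows of $\Db^-$, it does the opposite. The first terms leave the vertical states unchanged and conjugate $K^R$ by $\omega^{\pm Hh}$. Therefore $\Db^+(u)-d(u;\omega^H)$ strictly lowers $H$, and $\Db^-(u)-d(u;\omega^{-H})$ strictly raises it. By (i), $\Jb-\Jc(u;\omega^H)$ strictly lowers $H$ and $\Jb-\Jc(u;\omega^{-H})$ strictly raises it. Hence
\be
\Jb(u)=\Jc(u;\omega^H)=\Jc(u;\omega^{-H}).
\ee
Conjugation by $t^h$ on all strands fixes every connectivity. So $t^{-h}K^Rt^h$ is again a boundary operator, with the same function $\phi^R$. Applying the last equation to it with $H=1$ gives $\Jc(u;t\omega)=\Jc(u;t/\omega)$. Now $\omega^2$ is a primitive $b$-th root of unity, and the exponents of $t$ in $\Jc$ lie in $[-2b,2b]$. This proves the stated form of $\Jc$. The formula for $\Jb$ follows from $\omega^b=(-1)^a$. \qed

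\subsection{Evaluation for blob and open walls}\label{sub:explicit}

We turn to Theorem~\ref{thm:explicit}. By part (i) and \eqref{eq:d}, $\Jb$ is the value of the polynomial $\Jc=\Pc[d^{(\nu)},\varphi]$ at the tangle $Z$ or $W$. It remains to compute this polynomial, and for that $\theta$ may be treated as a number. By \eqref{eq:phis},
\be\label{eq:varphi}
\varphi(u-\lambda)=\frac{[0]^2[5][-5]}{[2][-2][3][-3]}\,(x-p_L)(x-p_R)(x-c_4)^\nu .
\ee

\paragraph{Dependence on $\theta$.} Both kinds of walls can be realised in the vertex representation. On the span of $|1\rangle$ and $|-1\rangle$, the relations of Section~\ref{sub:extensions} are satisfied by
\be
G=\begin{pmatrix}\pm\iI\cos\alpha&1\\1&\mp\iI\cos\alpha\end{pmatrix},\qquad r=\frac{|1\rangle+|-1\rangle}{\sqrt{-2s_1}} .
\ee
The upper signs are for the left wall, and $r^*$ is obtained by bending $r$ with $\ca$. For an open wall, $2s_1rr^*-s_2\es$ is conjugate, by a diagonal matrix, to the displayed $G$ with $\alpha=2\lambda$. Inserting the twist \eqref{eq:twisted} and rescaling $t$ by a constant, we find $Z=t^2+t^{-2}$, and $W=t+t^{-1}$ if $\nu=2$. We may thus put $t=-\iI\eE^{\iI\theta/2}$, and part (iii) gives
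\be\label{eq:shape}
\Jc=\Jc^{(0)}+\Jc^{(1)}\,(t^b+t^{-b})+\av{e}\,(t^{2b}+t^{-2b}),\qquad e=(x^2-c_3^2)(x-c_2)^\nu .
\ee
Here $\av{e}=\prod_{k=0}^{b-1}e(u_{2k})$, and this coefficient comes from the tiling by single sites. If $b$ is odd and $\nu\leq1$, then $\Jc^{(1)}=0$, because $\Jc$ is even in $t$.

\paragraph{A special value of $\theta$.} We define an angle $\theta_0$, a list $\mathcal A$ and a function $q$ by
\[
\begin{array}{c|ccc}
\nu&\theta_0&\mathcal A&q(u)\\\hline
0&4\lambda-\alpha_L-\alpha_R&(\alpha_L,\alpha_R)&1\\
1&2\lambda-\alpha_L&(\alpha_L,4\lambda)&x-p_R\\
2&2\lambda-\alpha_L-\alpha_R&(\alpha_L,\alpha_R,4\lambda,4\lambda)&1
\end{array}
\]
and we set $\bar y(u)=y(3\lambda-u)$, where
\be
y(u)=-\frac{[-3][2]}{[1][0]}\,q(u_1)\prod_{\alpha\in\mathcal A}k_\alpha(u),\qquad
z(u)=\frac{[3][-3]}{[1][-1]}\,q(u)\prod_{\alpha\in\mathcal A}\big(x-\cos(\alpha-2\lambda)\big).
\ee
The following sum has the form of a Bethe ansatz eigenvalue with no Bethe roots; compare \cite[Section 4.2]{Hao}.

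\begin{Lemma}\label{lem:three}
For all $\lambda$, we have $d^{(\nu)}|_{\theta=\theta_0}=y+z+\bar y$. For $\lambda=\lambda_{a,b}$, we have $\Jc|_{\theta=\theta_0}=\av{y}+\av{z}+\av{\bar y}$.
\end{Lemma}
\begin{proof}
For the first claim we may take $\lambda$ generic. The sum $y+z+\bar y$ is even and $2\pi$-periodic in $X$, so its simple poles at $X=0,\pi$ cancel. At $X=-\lambda$ and $X=\pi-\lambda$, we have $q(u_1)=q(u)$, $[2]/[0]=[3]/[-1]=-1$ and $k_\alpha=\pm(x-\cos(\alpha-2\lambda))$. Since $\mathcal A$ has even length, the poles of $y$ and $z$ cancel there. The poles at the opposite points cancel by evenness. The behaviour as $X\to\pm\iI\infty$ then shows that the sum is a polynomial in $x$ with leading term $(1-2\cos\theta_0)\,x^{\nu+2}$, as is $d^{(\nu)}|_{\theta=\theta_0}$. We compare the two polynomials at $\nu+2$ points.
\begin{itemize}
\item At $u=0$ and $u=\frac\pi2$, where $x=\pm c_3$, the terms $z$ and $\bar y$ vanish. Both sides equal $1-2c_2$ times a factor $c_1\mp\cos\alpha$ for each blob wall and a factor $(c_1\mp c_4)(\pm c_1-\cos\alpha)$ for each open wall.
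\item For $\nu\geq1$, both sides vanish at $X=2\lambda$. Indeed, $g(p,c_4,-2p)$, $y$, $z$ and $\bar y$ all vanish there.
\item For $\nu=2$, the terms $y$ and $\bar y$ vanish at $X=0$. There $d^{(2)}=4s_1^2s_3^2\big(2\sin\frac{\alpha_L}2\sin\frac{\alpha_R}2+s_1W\big)^2$. At $\theta=\theta_0$ this equals $16s_1^2s_3^2\sin^2(\frac{\alpha_L}2-\lambda)\sin^2(\frac{\alpha_R}2-\lambda)$, which is the value of $z$.
\end{itemize}

For the second claim, a comparison of the factors in \eqref{eq:kalpha} and \eqref{eq:varphi} gives $y_0z_2=\varphi_0y_1$ and $y_0\bar y_3=\varphi_0\varphi_1$. These imply
\[
\varphi_0\,(y_1+z_1+\bar y_1)=y_0z_2+y_0\bar y_2+z_0\bar y_2,\qquad \varphi_0\varphi_1\varphi_2=y_0z_2\bar y_4 .
\]
Order the letters as $y<z<\bar y$. The weight \eqref{eq:blocks} of a block is then the sum of the strictly increasing words on its sites, with a sign $-1$ for each bond. Hence $\Jc$ is a sum over the words on the cycle, each counted with the factor $\sum_E(-1)^{|E|}$, where $E$ runs over the subsets of its strict ascents. This factor vanishes unless the word has no ascent, which on a cycle forces it to be constant.
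\end{proof}

\paragraph{End of the proof.} The right-hand sides of \eqref{eq:odd} and \eqref{eq:even} are combinations of $1$, $t^b+t^{-b}$ and $t^{2b}+t^{-2b}$. We claim that it suffices to check their last coefficient and their value at $\theta_0$. For $b$ odd and $\nu\leq1$ this is clear, since neither side has a middle term. In the other cases, we use that both sides are invariant under $(\alpha_L,\theta)\mapsto(-\alpha_L,-\theta)$. Writing $\theta_0=\chi-\alpha_L$, agreement at $\theta_0$ for all parameters implies agreement at $-\chi-\alpha_L$. For generic $\alpha_L$, these two points give different values of $t^b+t^{-b}$ provided that $\sin\frac{b\chi}2\neq0$. This holds for generic $\alpha_R$ if $\nu\in\{0,2\}$, and $\sin\frac{b\chi}2=\pm1$ if $\nu=1$ and $b$ is even. The remaining parameters follow by continuity.

The products are computed from
\be
\av{\cos(X+\psi)-\cos\alpha}=(-2)^{1-b}\big(\cos b(X+\psi)-\cos b\alpha\big).
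\ee
For $b$ odd, $\av{e}$, $\av{y}$, $\av{z}$ and $\av{\bar y}$ are therefore obtained from $e$, $y$, $z$ and $\bar y$ by multiplying all angles by $b$ and the result by $2^{(\nu+2)(1-b)}$. Both checks for \eqref{eq:odd} now follow from \eqref{eq:shape} and Lemma~\ref{lem:three}, whose first claim is applied to the multiplied angles.

For $b$ even, $b\lambda$ is an odd multiple of $\frac\pi2$. Put $\Xi=bX$. After removing the common factor $2^{(\nu+2)(1-b)}(1+C)^\nu$, we obtain
\[
\begin{array}{c|ccc}
\nu&\av{e}&\av{y}&\av{z}\\\hline
0&C^2&\frac{1+C}{1-C}\sin(\Xi-b\alpha_L)\sin(\Xi-b\alpha_R)&(C+C_L)(C+C_R)\\[2pt]
1&-C^2&\frac{\sin\Xi}{1-C}\sin(\Xi-b\alpha_L)\,(C+C_R)&-(C+C_L)(C-C_R)\\[2pt]
2&C^2&\sin(\Xi-b\alpha_L)\sin(\Xi-b\alpha_R)&(C+C_L)(C+C_R)
\end{array}
\]
and $\av{\bar y}$ follows from $\Xi\mapsto-\Xi$. The column $\av{e}$ agrees with \eqref{eq:even}. Let $S=\sin b\alpha_L\sin b\alpha_R$. For $\nu=0,1,2$ respectively, $\av{y}+\av{\bar y}$ equals
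\[
2(1+C)^2C_LC_R+2C^2S\,\frac{1+C}{1-C},\qquad 2(1+C)C_L(C+C_R),\qquad 2(1-C^2)C_LC_R+2C^2S,
\]
while $\cos b\theta_0$ equals $C_LC_R-S$, $-C_L$ and $S-C_LC_R$. For $\nu=0$ we also have $16\gamma(\gamma+\cos\frac{b\theta_0}2)=4S$. Substituting these values shows that the bracket in \eqref{eq:even} equals $\av{y}+\av{z}+\av{\bar y}$ at $\theta_0$. This proves Theorem~\ref{thm:explicit}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The closure of the $A_2^{(2)}$ hierarchy on a strip is a consequence of the boundary Yang-Baxter equation alone, and its right-hand side is fixed by the strip of width zero. The proof uses no representation theory of the diagram algebras. The relation is an identity between tangles, so it also holds on modules where the transfer matrix has Jordan cells.

Two features of the answer recall known phenomena. For odd $b$, the closure term is the transfer matrix of width zero with all its angles multiplied by $b$, much as in Tarasov's averaging of monodromy matrices \cite{Tarasov}. The equality $\Pc[\Db^+,\varphi]=\Pc[\Db^-,\varphi]$ says that a combination of Chebyshev polynomials of a curve passes freely through the other strands, like the transparent skeins of Bonahon and Wong \cite{BW}.

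Some questions remain. We used the determinantal form of the fused tangles, and did not determine the normalisations that make them Laurent polynomials of minimal degree. Solutions that exist only at $\lambda=\pm\frac\pi3$ mod $\pi$ are not covered. It would also be natural to derive the finite $Y$-systems from \eqref{eq:odd} and \eqref{eq:even}, following \cite[Section 6.5]{BMS}, and to use them to compute the boundary exponents predicted in \cite{DJS}.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The dense model with two boundaries}\label{app:dense}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A closure relation for the dense model with two boundaries is conjectured in \cite[Section 5.2]{FMP}. We prove the closure here in our own normalisation, which we have not translated into that of \cite{FMP}.

In this appendix there are no vacancies, $\beta=2c_1$, and
\be
R(u)=\sin(\lambda-u)\,1+\sin u\;\cu\ca,\qquad K(u)=(\cos\zeta-\cos\alpha\cos2u)\,1+\sin2u\;G.
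\ee
Here $G^2=\sin^2\alpha$, and a loop with one mark has weight $-2s_1\cos\alpha$. This is the standard solution of \eqref{eq:BYBE} for the blob algebra; see for instance \cite{dGN}. Each wall has its own parameters $\zeta$ and $\alpha$. The transfer tangle is $\Db(u)=\Cl(K^L(\lambda-u),U(u))$. We keep the function $f$ and the loop $\Gamma$, and redefine
\begin{gather*}
k(u)=\cos\zeta-\cos(2u-\alpha),\qquad y(u)=\frac{\sin(2u-2\lambda)}{\sin(2u-\lambda)}\,k^L(u)k^R(u),\qquad \bar y(u)=y(\lambda-u),\\
\varphi_0=y_0\bar y_1,\qquad F_0=\varphi_0f_{-1}f_1,\qquad x=\cos(2u-\lambda),\qquad \eta^2=-\omega^2=\eE^{\iI\lambda},\\
Z=\Gamma+2c_1p_Lp_R=2\cos\theta,\qquad \theta_0=\lambda-\alpha_L-\alpha_R .
\end{gather*}
The fused tangles are given by $\det(m)_0=\Db_{m-1}\det(m-1)_0-F_{m-2}\det(m-2)_0$, with $\det(0)=\Ib$ and $\det(-1)=0$.

\begin{Theorem}
Let $\lambda=\pi a/b$ with $\gcd(a,b)=1$ and $b\geq2$, and write $\av{y}=\prod_{k=0}^{b-1}y(u_k)$. Then, for all $N\geq1$,
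\be
\det(b)_0-F_{-1}\det(b-2)_1=\av{f}\,\Big[\av{y}+\av{\bar y}+2\av{x^2-c_1^2}\,(\cos b\theta-\cos b\theta_0)\Big].
\ee
\end{Theorem}
\begin{proof}
The inversion, Yang-Baxter and crossing relations, the push-through of $\cu$ and the relation \eqref{eq:crossinv} hold with $3\lambda$ replaced by $\lambda$ and with $\varrho(u)=\sin(\lambda-u)\sin(\lambda+u)$. Hence \eqref{eq:product} holds with the same replacement, and the tangles $\Db(u)$ commute. They are $\pi$-periodic because $R(u+\pi)=-R(u)$.

Expanding the face operator gives $R(2u-\lambda)K(u)\cu=\sin2u\,K(\lambda-u)\cu$. Since $K(u)K(-u)=k(u)k(-u)$, we obtain $\Phi(u,u_1)\cu=\sin(2u+2\lambda)\,k(u)k(-u)\,\cu$. The tangle $\cu\otimes1$ has the left inverse $1\otimes\ca$. The proof of the third identity of \eqref{eq:fusion} therefore applies, and shows that $\Db_0\Db_1=F_0\Ib$ when $f_0=0$.

The left-hand side $\Pc$ of the theorem is the sum over the tilings of the cycle $0,1,\dots,b-1$ by sites of weight $\Db_i$ and bonds of weight $-F_i$. When $f_0=0$, we have $F_{-1}=F_1=0$, so $\Pc$ has the factor $\Db_0\Db_1-F_0\Ib=0$. The zeros of $\av{f}$ in $\eE^{\iI\xi_j}$ are simple, its extreme exponents are $\pm2b$, and the exponents of $\Pc$ lie in $[-2b,2b]$. By cyclic symmetry, $\Pc/\av{f}$ is thus independent of the inhomogeneities.

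As they tend to $\iI\infty$, $F/f^2$ tends to $\varphi$, and $\Db/f$ tends to
\[
d=2c_1(\cos\zeta_L\cos\zeta_R+p_Lp_R)-2(p_L\cos\zeta_R+p_R\cos\zeta_L)\,x+(x^2-c_1^2)\,Z .
\]
So $\Pc/\av{f}=\Pc[d,\varphi]$, a polynomial of degree $b$ in $Z$ with leading coefficient $\av{x^2-c_1^2}$.

The formulas \eqref{eq:vertex} and \eqref{eq:triangular} restricted to $h=\pm1$, together with the matrices $G$ of Section~\ref{sub:explicit}, give a representation with $Z=t^2+t^{-2}$. The proof of Theorem~\ref{thm:main}(iii) shows that $\Pc[d,\varphi]$ is invariant under $t\mapsto\omega^2t$, that is, under $\theta\mapsto\theta+2\lambda$. It thus equals $2\av{x^2-c_1^2}\cos b\theta$ plus a term independent of $\theta$.

At $\theta=\theta_0$ we have $d=y+\bar y$, since both sides are quadratic polynomials in $x$ with the same leading term and the same values at $x=\pm c_1$. The cancellation of ascents in Lemma~\ref{lem:three}, now with the two letters $y<\bar y$, gives $\Pc[d,\varphi]=\av{y}+\av{\bar y}$ there. This fixes the remaining term.
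\end{proof}

\end{document}
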